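\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\iim}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Metabelian Blanchfield pairings of torus knots]{Metabelian Blanchfield pairings of $(2,2k+1)$-torus knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Borodzik, Conway and Politarczyk that determines the metabelian Blanchfield forms of the $(2,2k+1)$-torus knots.
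The form is obtained by counting two intersection points in a twice-punctured plane, and its isometry type is read off from the residues of one rational function.
\end{abstract}

\maketitle

\section{Introduction}

This paper reproves the main theorem of~\cite{BCP3}, which decomposes certain twisted Blanchfield forms of the torus knot $T_{2,2k+1}$ into basic linking forms.
We begin with the background needed to state it, then outline the argument and compare it with earlier work.

\subsection{Twisted Blanchfield forms}

Set $\Lambda:=\C[t^{\pm1}]$ and write $M_K$ for the $0$-framed surgery on a knot~$K$.
A representation $\beta\colon\pi_1(M_K)\to GL_d(\Lambda)$ is \emph{acyclic} if all the modules $H_i(M_K;\Lambda^d_\beta)$ are torsion.
If $\beta$ is also unitary, then $H_1(M_K;\Lambda^d_\beta)$ carries a non-singular Hermitian form $\Bl_\beta(K)$ with values in $\C(t)/\Lambda$~\cite{Powell,MillerPowell}.
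The examples that matter for knot concordance come from the metabelian representations $\alpha(n,\chi)$, where $\chi$ is a character on the first homology of the $n$-fold branched cover $\Sigma_n(K)$.
Their signatures recover differences of Casson-Gordon signatures~\cite{BCP2}.
To find these signatures, one splits the form into the basic forms of~\cite{BCP1}.
Only the simplest of these occur here: the forms $\ee(1,\pm1,\omega,\C)$ on $\Lambda/(t-\omega)$, recalled in Section~\ref{sec:Linking}.

\subsection{Metabelian Blanchfield forms of torus knots}

The following result is due to Borodzik, Conway and Politarczyk~\cite[Theorem 1.3]{BCP3}.
The characters are labelled as in their paper (see Subsection~\ref{sub:Metabelian}), and the orientation is fixed in Convention~\ref{conv}.

\begin{theorem}\label{thm:Main}
Let $k>0$. There are exactly $2k+1$ characters $\chi_0,\ldots,\chi_{2k}\colon H_1(\Sigma_2(T_{2,2k+1}))\to\Z_{2k+1}$.
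All the unitary representations $\alpha(2,\chi_\theta)$ are acyclic.
If $1\le\theta\le k$, then $\alpha(2,\chi_\theta)$ is conjugate to $\alpha(2,\chi_{2k+1-\theta})$, and
\[
\Bl_{\alpha(2,\chi_\theta)}(T_{2,2k+1})\cong\lambda_\theta^{even}\oplus\lambda_\theta^{odd},
\]
where, with $\xi=\exp\left(\frac{2\pi i}{2k+1}\right)$,
\begin{align*}
\lambda_\theta^{odd}&=\bigoplus_{\substack{1\le e\le k\\ 2\nmid\theta+e}}\big(\ee(1,1,\xi^e,\C)\oplus\ee(1,-1,\xi^{-e},\C)\big),\\
\lambda_\theta^{even}&=\bigoplus_{\substack{1\le e<\theta\\ 2\mid\theta+e}}\big(\ee(1,1,\xi^e,\C)\oplus\ee(1,-1,\xi^{-e},\C)\big)
\oplus\bigoplus_{\substack{\theta<e\le k\\ 2\mid\theta+e}}\big(\ee(1,-1,\xi^e,\C)\oplus\ee(1,1,\xi^{-e},\C)\big).
\end{align*}
\end{theorem}

\begin{remark}
In~\cite[Theorem 1.3]{BCP3}, the index $2k+1-\theta$ appears as $2k-\theta$.
This is a misprint: taking traces in~\eqref{eq:Axis} rules out the printed version for $\theta<k$, and the correct version is the one used in~\cite[Remark 8.4]{BCP3}.
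\end{remark}

\subsection{The argument}

Write $q:=2k+1$. The proof has three steps.
\begin{description}
\item[Step 1] Pass to the double cover of the $0$-surgery, where the coefficients have rank one.
Away from three circles, this cover is the product $S^1\times P$, where $P:=\C\setminus\{0,1\}$.
\item[Step 2] The twisted first homology is generated by a single cycle $g$ in $P$.
Sweeping $g$ around~$S^1$ gives a chain with boundary $(t^q-1)g$, so it suffices to find the self-intersection of $g$ in $P$.
The outcome is
\begin{equation}\label{eq:Formula}
\Bl(g,g)=\frac{(1-t)(1-\xi^{k\theta}t^k)(1-\xi^{-k\theta}t^k)}{t^q-1}\in\C(t)/\Lambda.
\end{equation}
\item[Step 3] Each pole of~\eqref{eq:Formula} contributes one basic form, whose sign is given by the residue.
\end{description}

\subsection{Discussion of earlier work}

The proof in~\cite[Sections 5--7]{BCP3} illustrates a general algorithm.
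It builds a handle decomposition, obtains the top differential and chain level Poincar\'e duality from an identity among relations, and then calculates with $4\times4$ matrices of Fox derivatives.
Yanagida~\cite{Yanagida} has since treated all torus knots, describing suitable primary parts of their metabelian forms by matrices.
That work also rests on a Heegaard splitting, an identity among relations and a diagonal approximation.
The argument below needs none of these tools, and it uses no result of~\cite{BCP3} or~\cite{Yanagida}.
The twisted Alexander module does not have to be calculated first either, because non-singularity recovers it from~\eqref{eq:Formula}.

The individual ideas are not new; the contribution of this paper is to combine them.
Rank one coefficients on a cyclic cover are the original setting of Casson and Gordon~\cite{CassonGordon}, and their equivalence with metabelian representations is explained in~\cite{HKL}.
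Friedl and Powell~\cite{FriedlPowell} express the Blanchfield form of a fibred manifold through the intersection form of the fibre, and Conway and Nagel~\cite{ConwayNagel} prove a twisted counterpart.
Step~2 applies the same principle to the base of a Seifert fibration, in place of the genus $k$ fibre surface.
Seifert structures were used by Neumann~\cite{Neumann} to calculate equivariant signatures, and by Hillman~\cite{Hillman} to calculate linking pairings.
Finally, $g$ is Pochhammer's contour, and its self-intersection is the basic example in the intersection theory of Kita and Yoshida~\cite{KitaYoshida}; we include the calculation.
For a formula resembling~\eqref{eq:Formula} in the untwisted case, see Nosaka~\cite[Proposition 6.1]{Nosaka}.

\subsection{Organisation}

In Section~\ref{sec:Linking}, we explain how residues determine a cyclic linking form with simple poles.
In Section~\ref{sec:Blanchfield}, we recall twisted Blanchfield forms and pass to the double cover.
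In Section~\ref{sec:Computation}, we establish~\eqref{eq:Formula} and deduce Theorem~\ref{thm:Main}.

\begin{convention}\label{conv}
The involution $\#$ on $\Lambda$ conjugates coefficients and inverts $t$.
Throughout, $q=2k+1$ and $\xi=\exp(2\pi i/q)$.
We realise $T_{2,q}$ as
\[K=\{(z,w)\in S^3\subset\C^2 \mid z^2=w^q\},\]
a closed $2$-braid with axis $\{w=0\}$, and we set $M:=M_K$.
Meridians are oriented so that $z^2-w^q$ winds once positively along them.
We give $M$ the orientation \emph{opposite} to the one inherited from~$\partial D^4$.
This is the choice implicit in~\cite{BCP3}; see Remark~\ref{rem:Orientation}.
The other choice negates the Blanchfield form, and so reverses the sign of every basic form in Theorem~\ref{thm:Main}.
\end{convention}

\section{Linking forms with simple poles}\label{sec:Linking}

This section contains the algebra behind Step~3.
By a \emph{linking form} we mean a non-singular sesquilinear Hermitian pairing $\lambda\colon H\times H\to\C(t)/\Lambda$ on a finitely generated torsion $\Lambda$-module.

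For $\omega\in S^1\setminus\{\pm1\}$ and $\epsilon=\pm1$, the basic form $\ee(1,\epsilon,\omega,\C)$ of~\cite[Subsection 2.1]{BCP3} is the pairing
\[
(x,y)\mapsto\frac{\epsilon\, r(t)\,xy^\#}{t-\omega},\qquad r(t)=\sgn(\iim\omega)(1-\omega t),
\]
on $\Lambda/(t-\omega)$.
Only the value $r(\omega)=-2i\omega\,|\iim\omega|$ matters, and rescaling the generator multiplies it by an arbitrary positive number.
Hence, for real $c\neq0$, a form on $\Lambda/(t-\omega)$ for which a generator has self-pairing $-ic\,\omega/(t-\omega)$ is isometric to $\ee(1,\sgn c,\omega,\C)$.

\begin{lemma}\label{lem:Residues}
Let $(H,\lambda)$ be a linking form generated by an element $g$ with $(t^q-1)g=0$. If
\[
\lambda(g,g)=\sum_{e=-k}^{k}\frac{-ic_e\,\xi^e}{t-\xi^e}
\]
with $c_e\in\R$ and $c_0=0$, then $(H,\lambda)\cong\bigoplus_{c_e\ne0}\ee(1,\sgn c_e,\xi^e,\C)$.
\end{lemma}

\begin{proof}
Since $t^q-1$ has simple roots, we can write $g=\sum g_e$ with $(t-\xi^e)g_e=0$ and $H=\bigoplus\C g_e$.
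The element $\lambda(g_e,g_{e'})$ is annihilated by $t-\xi^e$ and by $(t-\xi^{e'})^\#$, which is a unit multiple of $t-\xi^{e'}$.
It therefore vanishes for $e\neq e'$, and uniqueness of partial fractions gives $\lambda(g_e,g_e)=-ic_e\xi^e/(t-\xi^e)$.
If $c_e=0$, then $g_e$ is orthogonal to all of $H$, so $g_e=0$ by non-singularity.
Otherwise $g_e$ spans a copy of $\ee(1,\sgn c_e,\xi^e,\C)$.
\end{proof}

\section{Twisted and metabelian Blanchfield forms}\label{sec:Blanchfield}

Subsection~\ref{sub:Intersections} recalls the description of Blanchfield forms by intersection numbers.
Subsection~\ref{sub:Metabelian} recalls $\alpha(2,\chi_\theta)$ and replaces it by a representation of rank one.

\subsection{Twisted Blanchfield pairings}\label{sub:Intersections}

Let $Y$ be an oriented manifold and let $\beta\colon\pi_1(Y)\to GL_d(\Lambda)$ be unitary, that is, $\beta(\gamma)^{-1}=\beta(\gamma)^{\#T}$.
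We view a chain in $C_*(Y;\Lambda^d_\beta)=\Lambda^d_\beta\otimes_{\Z[\pi_1(Y)]}C_*(\widetilde Y)$ as a sum of simplices in $Y$, each carrying a parallel coefficient.
Transport around a loop $\gamma$ changes the row vector $m$ into $m\beta(\gamma)$.
Two transverse chains of complementary dimensions have an intersection number $x\cdot y\in\Lambda$.
A point at which they meet with coefficients $m$ and $n$ contributes $\pm mn^{\#T}$, and the sign is positive if a frame of $x$ followed by a frame of $y$ is positively oriented.

Suppose that $Y$ is a closed $3$-manifold and that $\beta$ is acyclic.
Given transverse chains $c$ and $y$, where $x,y$ are $1$-cycles and $\partial c=px$ with $0\ne p\in\Lambda$, the twisted Blanchfield pairing is
\begin{equation}\label{eq:Blanchfield}
\Bl_\beta(Y)(x,y)=\frac{c\cdot y}{p}\in\C(t)/\Lambda.
\end{equation}
This is the usual geometric form, going back to Blanchfield~\cite{Blanchfield}, of the definition in~\cite[Subsection~2.2]{BCP2}.
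Indeed, intersecting with $c/p$ defines a $1$-cochain whose coboundary is Poincar\'e dual to $x$, so~\eqref{eq:Blanchfield} is the composition of duality, the inverse Bockstein map and evaluation.
We use one general fact: for closed oriented $Y$ and unitary acyclic $\beta$, the pairing $\Bl_\beta(Y)$ on $H_1(Y;\Lambda^d_\beta)$ is Hermitian and non-singular; see~\cite{Powell} and~\cite[Subsection 2.2]{BCP2}.

\subsection{Metabelian representations}\label{sub:Metabelian}

The closed braid diagram of $K$ has Wirtinger generators $x_j$, for $j\in\Z_q$, and relations $x_jx_{j+1}=x_{j+1}x_{j+2}$.
Set $\mu:=x_q$ and $a:=x_{q-1}x_q$.
The loop $a$ encircles both strands, so it is freely homotopic to the braid axis.

The group $H_1(\Sigma_2(K))$ is generated by the classes $y_j$ of the loops $x_j\mu^{-1}$, subject to $y_0=0$ and the colouring relations $y_j-2y_{j+1}+y_{j+2}=0$.
These amount to $y_j=jy_1$ and $qy_1=0$, so the group is cyclic of order $q$, generated by $y_{q-1}$.
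Its $\Z_q$-valued characters are thus $\chi_0,\ldots,\chi_{q-1}$, where $\chi_\theta(y_{q-1})=\theta$.
The unitary representation $\alpha_\theta:=\alpha(2,\chi_\theta)$ of $\pi_1(M)$ is defined by
\[
\alpha_\theta(\mu)=\begin{pmatrix}0&1\\t&0\end{pmatrix},\qquad
\alpha_\theta(\gamma)=\diag\big(\xi^{\chi_\theta(\gamma)},\xi^{-\chi_\theta(\gamma)}\big)
\]
for $\gamma$ in the commutator subgroup.
Conjugation by $\alpha_\theta(\mu)$ swaps the diagonal entries, and therefore takes $\alpha_\theta$ to $\alpha_{q-\theta}$.
Since $a=(x_{q-1}\mu^{-1})\mu^2$, we also have
\begin{equation}\label{eq:Axis}
\alpha_\theta(\mu^2)=\diag(t,t),\qquad \alpha_\theta(a)=\diag(t\xi^\theta,t\xi^{-\theta}).
\end{equation}

Let $N\to M$ be the connected double cover, with the lifted orientation.
The restriction of $\alpha_\theta$ to $\pi_1(N)$ is diagonal.
We write $h\colon\pi_1(N)\to GL_1(\Lambda)$ for its upper left entry.

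\begin{lemma}\label{lem:Cover}
The representation $\alpha_\theta$ is acyclic if and only if $h$ is, and then $\Bl_{\alpha_\theta}(K)\cong\Bl_h(N)$.
\end{lemma}

\begin{proof}
Over $N$, the coefficient system $\Lambda^2_{\alpha_\theta}$ splits into two orthogonal lines, the first of which is $\Lambda_h$.
The deck transformation exchanges them because $\alpha_\theta(\mu)$ is antidiagonal.
A coefficient in $\Lambda^2_{\alpha_\theta}$ on a simplex of $M$ is thus the same as a coefficient in $\Lambda_h$ on each of its two lifts.
This identifies $C_*(M;\Lambda^2_{\alpha_\theta})$ with $C_*(N;\Lambda_h)$.
By orthogonality, an intersection point in $M$ contributes the sum of the contributions of its two lifts, so the identification preserves~\eqref{eq:Blanchfield}.
\end{proof}

\section{The computation for the torus knot $T_{2,2k+1}$}\label{sec:Computation}

The three subsections below carry out the three steps from the introduction.
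From now on, all chains and homology groups have coefficients in $\Lambda_h$.

\subsection{Coordinates on the double cover}

Recall that $P=\C\setminus\{0,1\}$.
Let $\gamma_0,\gamma_1\subset P$ be the anticlockwise circles of radius $\frac12$ centred at $0$ and $1$, both based at $\frac12$.
We identify $P$ with $\{1\}\times P\subset S^1\times P$.

\begin{lemma}\label{lem:Product}
There is a link in $N$ whose complement is $S^1\times P$, with the opposite of the product orientation.
For some $\zeta\in\{\xi^\theta,\xi^{-\theta}\}$, we have
\[
h(S^1\times\{\tfrac12\})=t^q,\qquad h(\gamma_0)=\zeta^kt^k,\qquad h(\gamma_1)=t.
\]
\end{lemma}

\begin{proof}
Let $r\in\R_{>0}$ act on $\C^2$ by $(z,w)\mapsto(r^qz,r^2w)$, so that $S^3\setminus K=\{z^2\ne w^q\}/\R_{>0}$.
The double cover is obtained by adjoining a square root $u$ of $z^2-w^q$.
In the coordinates $z_\pm:=z\pm u$, the complement in $N$ of the lifted surgery core is therefore $W/\R_{>0}$, where
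\[
W=\{(z_+,z_-,w)\in\C^3\mid z_+z_-=w^q,\ z_+\ne z_-\}.
\]
The locus $w=0$ gives two circles in $N$, the lifts of the braid axis.
Its complement in $W$ is parametrised by the biholomorphism
\[
\C^*\times P\to W\setminus\{w=0\},\qquad (s,v)\mapsto(s^qv^{k+1},\,s^qv^k,\,s^2v),
\]
whose inverse is $s=z_-/w^k$, $v=z_+/z_-$.
Here $\R_{>0}$ acts by scaling $s$, so the quotient is $S^1\times P$.
As $|s|$ increases in the outward direction, the orientation of $\partial D^4$ lifts to the product orientation.
By Convention~\ref{conv}, $N$ has the opposite one.

The region $U=\{|z_+|<|z_-|\}\subset W$ deformation retracts onto $\{z_+=w=0\}$ through the maps $(r^qz_+,z_-,rw)$, for $0\le r\le1$.
The anticlockwise $z_-$-circle in this retract is a lift of the axis, oriented like $a$.
By~\eqref{eq:Axis}, $h$ sends it to $t\zeta$ with $\zeta=\xi^{\pm\theta}$.
Consequently, $h$ takes the value $(t\zeta)^n$ on a loop in $U$ along which $z_-$ winds $n$ times.
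The loops $S^1\times\{\frac12\}$ and $\gamma_0$ lie in $U$, and $z_-=s^qv^k$ winds $q$ and $k$ times along them.
This gives the first two values.

Finally, shrink $\gamma_1$ to a small circle about $v=1$.
Its image in $\C^2$ is a small loop near the smooth point $(1,1)$ of the curve $z^2=w^q$, along which $z^2-w^q=\frac14v^{2k}(v-1)^2$ winds twice.
This loop is freely homotopic to $\mu^2$, so~\eqref{eq:Axis} gives $h(\gamma_1)=t$.
\end{proof}

\subsection{The Blanchfield form on a generator}

Set $A:=\zeta^kt^k$ and $B:=t$.
We regard $\gamma_0$ and $\gamma_1$ as twisted chains that start with coefficient $1$.
Their boundaries are $A-1$ and $B-1$ times the basepoint, so
\[
g:=(B-1)\gamma_0-(A-1)\gamma_1
\]
is a cycle.
The next lemma is the classical calculation mentioned in the introduction; compare~\cite{KitaYoshida}.

\begin{lemma}\label{lem:Pochhammer}
The self-intersection of $g$ in $P$ is $g\cdot g=-(1-A)(1-B)(1-A^{-1}B^{-1})$.
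\end{lemma}

\begin{proof}
We may change the second copy of $g$ by a homology relative to small punctured discs about $0$ and $1$, since the first copy avoids these discs.
Let $\ell$ be the real segment running from the first disc to the second, with coefficient $1$ at the basepoint, and let $\ell_0$ and $\ell_1$ be its left and right halves.
Shrinking the loops into the discs, with the basepoint fixed, turns $\gamma_0$ into $-\ell_0+A\ell_0$ and $\gamma_1$ into $\ell_1-B\ell_1$.
Hence $g$ becomes $(A-1)(B-1)\ell$.

Now push $\ell$ slightly upwards, so that it crosses each loop once.
It meets $\gamma_0$ just after the start of that loop, where $\gamma_0$ points up and has coefficient $1$.
It meets $\gamma_1$ just before the end of that loop, where $\gamma_1$ points down and has coefficient $B$.
As $\ell$ points to the right, $\gamma_0\cdot\ell=-1$ and $\gamma_1\cdot\ell=B$.
Thus $g\cdot\ell=-(B-1)-(A-1)B=1-AB$, and
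\[
g\cdot g=(A^{-1}-1)(B^{-1}-1)(1-AB)=-(1-A)(1-B)(1-A^{-1}B^{-1}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Generator}
The representation $h$ is acyclic for every $\theta$.
If $\theta\ne0$, then $H_1(N)$ is generated by $g$, we have $(t^q-1)g=0$, and $\Bl_h(N)(g,g)$ is given by~\eqref{eq:Formula}.
\end{proposition}

\begin{proof}
Since $P$ deformation retracts onto $\gamma_0\cup\gamma_1$, Lemma~\ref{lem:Product} shows that $H_*(S^1\times P)$ is the homology of the tensor product of the complexes
\[
\Lambda\xrightarrow{\ t^q-1\ }\Lambda\qquad\text{and}\qquad\Lambda\gamma_0\oplus\Lambda\gamma_1\xrightarrow{\ (A-1,\,B-1)\ }\Lambda.
\]
The first is exact over $\C(t)$, so $H_*(S^1\times P)$ is torsion.
Cycles of dimension at most one can be pushed off a link, so $H_i(S^1\times P)\to H_i(N)$ is onto for $i=0,1$.
Thus $H_0(N)$ and $H_1(N)$ are torsion, and so are $H_3(N)$ and $H_2(N)$, by Poincar\'e duality over $\C(t)$.

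Assume that $\theta\ne0$.
Then $\zeta^k\ne1$ because $\gcd(k,q)=1$, so $A-1$ and $B-1=t-1$ are coprime.
The differential of the second complex is therefore onto, with kernel $\Lambda g$.
It follows that $g$ generates $H_1(S^1\times P)$, and hence also $H_1(N)$.

Sweep $g$ once around $S^1$ to obtain the $2$-chain $c=[0,2\pi]\times g$, for which $\partial c=(t^q-1)g$.
Take a copy of $g$ in $P$ that is transverse to $g$, and slide it halfway around $S^1$ in the same direction.
It meets $c$ exactly above the points where it met $g$, with the same coefficients and, for the product orientation, the same signs.
As $N$ has the opposite orientation, \eqref{eq:Blanchfield} and Lemma~\ref{lem:Pochhammer} give
\[
\Bl_h(N)(g,g)=\frac{-\,g\cdot g}{t^q-1}=\frac{(1-\zeta^kt^k)(1-t)(1-\zeta^{-k}t^{-k-1})}{t^q-1}.
\]
Since $t^{-k-1}\equiv t^k$ modulo $t^q-1$, this equals~\eqref{eq:Formula} for either value of $\zeta$.
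\end{proof}

\subsection{The isometry type}

It remains to calculate the residues of~\eqref{eq:Formula}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The characters were listed, and the conjugacy was proved, in Subsection~\ref{sub:Metabelian}.
Acyclicity follows from Lemma~\ref{lem:Cover} and Proposition~\ref{prop:Generator}.
For $1\le\theta\le k$, the same two results show that $\Bl_{\alpha_\theta}(K)$ has a generator that is annihilated by $t^q-1$ and has self-pairing $f(t)/(t^q-1)$, where
\[
f(t)=(1-t)(1-\xi^{k\theta}t^k)(1-\xi^{-k\theta}t^k)=(t^k-t^{k+1})(t^k+t^{-k}-\xi^{k\theta}-\xi^{-k\theta}).
\]
For $-k\le e\le k$, the residue of $f(t)/(t^q-1)$ at $\xi^e$ is $\xi^ef(\xi^e)/q$.
Substituting $\xi^k=-\exp(-\pi i/q)$ and $\xi^{k+1}=\xi^{-k}$, we find that this residue is $-ic_e\xi^e$, with
\[
c_e=\frac4q\,\sin\frac{\pi e}{q}\,\Big(\cos\frac{\pi e}{q}-(-1)^{\theta+e}\cos\frac{\pi\theta}{q}\Big).
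\]
In particular, $c_0=0$ and $c_{-e}=-c_e$.
For $1\le e\le k$, both angles lie in $(0,\frac\pi2)$, where the sine is positive and the cosine is positive and decreasing.
Hence $c_e>0$ if $\theta+e$ is odd, while $\sgn c_e=\sgn(\theta-e)$ if $\theta+e$ is even; in particular $c_\theta=0$.
Lemma~\ref{lem:Residues} now yields $\lambda_\theta^{odd}$ from the first case and $\lambda_\theta^{even}$ from the second.
\end{proof}

\begin{remark}\label{rem:Orientation}
In~\cite{BCP3}, the orientation of $M$ is specified through the duality map $\Phi$ of~\cite[Proposition 7.7]{BCP3}.
This map sends the cochain dual to the surgery disc $D$, whose boundary is the longitude $\mu^{-2q}a^q$, to a lift of $\mu$.
In other words, the surgery core, oriented like $\mu$, meets $D$ positively.
For the orientation inherited from $\partial D^4$, the meridian meets a Seifert surface $F$ bounded by this longitude positively.
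The core then meets the closed surface $F\cup-D$ positively, and so it meets $D$ negatively.
This explains Convention~\ref{conv}.
As a check, replacing $t^{\pm q}$ by $1$ in the numerator of the expression in~\cite[Proposition 7.8]{BCP3} shows that it equals~\eqref{eq:Formula} in $\C(t)/\Lambda$, including the sign.
\end{remark}

\begin{thebibliography}{BCP25}

\bibitem[Bla57]{Blanchfield}
R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with applications to knot theory}, Ann. of Math. (2) \textbf{65} (1957), 340--356.

\bibitem[BCP22]{BCP1}
M.~Borodzik, A.~Conway and W.~Politarczyk, \emph{Twisted Blanchfield pairings and twisted signatures I: Algebraic background}, Linear Algebra Appl. \textbf{655} (2022), 236--290.

\bibitem[BCP24]{BCP3}
M.~Borodzik, A.~Conway and W.~Politarczyk, \emph{Twisted Blanchfield pairings and twisted signatures III: Applications}, Glasg. Math. J. (2024), doi:10.1017/S0017089524000077. Numbering refers to arXiv:2111.10631.

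\bibitem[BCP25]{BCP2}
M.~Borodzik, A.~Conway and W.~Politarczyk, \emph{Twisted Blanchfield pairings and twisted signatures II: Relation to Casson-Gordon invariants} (2025), arXiv:1809.08791.

\bibitem[CG86]{CassonGordon}
A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986, 181--199.

\bibitem[CN20]{ConwayNagel}
A.~Conway and M.~Nagel, \emph{Twisted signatures of fibered knots} (2020), arXiv:2001.05675.

\bibitem[FP15]{FriedlPowell}
S.~Friedl and M.~Powell, \emph{A calculation of Blanchfield pairings of 3-manifolds and knots} (2015), arXiv:1512.04603.

\bibitem[HKL10]{HKL}
C.~Herald, P.~Kirk and C.~Livingston, \emph{Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. \textbf{265} (2010), 925--949.

\bibitem[Hil10]{Hillman}
J.~A. Hillman, \emph{The linking pairings of orientable Seifert manifolds} (2010), arXiv:1004.0034.

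\bibitem[KY94]{KitaYoshida}
M.~Kita and M.~Yoshida, \emph{Intersection theory for twisted cycles}, Math. Nachr. \textbf{166} (1994), 287--304.

\bibitem[MP17]{MillerPowell}
A.~N. Miller and M.~Powell, \emph{Symmetric chain complexes, twisted Blanchfield pairings, and knot concordance} (2017), arXiv:1709.08560.

\bibitem[Neu87]{Neumann}
W.~D. Neumann, \emph{Splicing algebraic links}, Complex analytic singularities, Adv. Stud. Pure Math. \textbf{8}, North-Holland, 1987, 349--361.

\bibitem[Nos20]{Nosaka}
T.~Nosaka, \emph{Some comparisons of Blanchfield pairings and cohomology pairings of knots} (2020), arXiv:2012.13512.

\bibitem[Pow16]{Powell}
M.~Powell, \emph{Twisted Blanchfield pairings and symmetric chain complexes} (2016), arXiv:1605.06800.

\bibitem[Yan26]{Yanagida}
K.~Yanagida, \emph{Blanchfield pairings and twisted Blanchfield pairings of torus knots} (2026), arXiv:2602.07575.

\end{thebibliography}

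\end{document}
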